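\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite,geometry,hyperref}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fks}{\phi_{\text{KS}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\begin{center}
{\Large\bf\sffamily Classical double copy in the mini-superspace\\[1mm] of rotating black holes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf\sffamily Abstract}
\noindent The mini-superspace double copy maps static black holes of quasi-topological gravities to the Coulomb field. We extend it to arbitrary angular momenta in every dimension $D\geq4$. For any quasi-topological reduced action, we construct a local, covariant action of the metric alone that has this spherical reduction and whose field equations become Maxwell's equations on Kerr-Schild metrics of the Myers-Perry type. Its rotating black holes are exact in the couplings and the spins, follow from one algebraic equation and obey the first law. Their mass and angular momenta are mapped to the electric charge and the magnetic moments as in general relativity. The actions are non-polynomial in the curvature and its derivatives. We show that this cannot be avoided in perturbation theory: for generic spins, no polynomial correction to general relativity admits a non-trivial solution of this form.

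\tableofcontents

\section{Introduction}
The double copy was discovered as a relation between gauge theory and gravity amplitudes \cite{BCJ}. Its Kerr-Schild version \cite{MOW} applies to exact solutions. It assigns the Maxwell field $A_\mu=\fks k_\mu$ to a stationary solution $g_{\mu\nu}=\eta_{\mu\nu}+\fks k_\mu k_\nu$ of general relativity, and it covers the Kerr and Myers-Perry \cite{MP} black holes.

Alka\c{c}, G\"um\"u\c{s} and Olpak \cite{AGO} carried the static part of this map over to quasi-topological gravities \cite{OR,MR,BCH}. For the line element $-N^2f\,\dd t^2+\dd r^2/f+r^2\dd\Omega^2_{D-2}$, these theories have the reduced action
\begin{equation}\label{static}
I=\frac{(D-2)\Omega_{D-2}\Delta t}{16\pi G}\int\dd r\,N\Psi',\qquad \Psi=r^{D-1}h\!\left(\frac{1-f}{r^2}\right),
\end{equation}
where $h(x)=x+c_2x^2+\cdots$ encodes the couplings. They showed that $\phi=r^2h(\fks/r^2)$ is the Coulomb potential, with the same relation between mass and charge as in general relativity. The method has since been applied to Lifshitz black holes \cite{Gumus}, and Frolov has given a related map that includes matter and Vaidya-type solutions \cite{Frolov1,Frolov2}. Rotation is listed as an open problem in \cite{Frolov2}, and direct attempts with the Kerr-Schild ansatz in particular polynomial theories fail at generic couplings \cite{Anabalon,Fierro}.

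In this work, we use the fact that \eqref{static} fixes a theory only in spherical symmetry. For every $D\geq4$ and every $h$, we construct a local, covariant action of the metric with the reduction \eqref{static}, whose field equation tensor $E_{\mu\nu}$ satisfies
\begin{equation}\label{main}
E^\mu{}_\nu[\eta+\fks\,kk]=G^\mu{}_\nu[\eta+\phi\,kk],\qquad \phi=\frac{\rho^2}{F}\,h\!\left(\frac{F\fks}{\rho^2}\right).
\end{equation}
Here $k$ is the Myers-Perry congruence with arbitrary spins, $\fks$ contains an arbitrary radial mass function, and $\rho$ and $F$ are the elementary functions in \eqref{defs}. The identity holds off-shell and for all components. Without rotation, $\rho=r$ and $F=1$, and we recover the map of \cite{AGO}.

Our actions are non-polynomial, like those used for spherical black holes in \cite{CCZ,BCHM4,Borissova}. They differ from the Lovelock and polynomial quasi-topological actions away from spherical symmetry, and they are defined where a non-degeneracy condition holds. For a non-extremal black hole and small enough couplings, this includes the whole exterior, the horizon and the bifurcation surface.

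Section \ref{sec:KS} collects the properties of rotating Kerr-Schild metrics. In section \ref{sec:mini}, we find a mini-superspace for them and its reduced action. We lift this action to $D$ dimensions with auxiliary fields in section \ref{sec:lift}, and eliminate these fields in section \ref{sec:elim}. The solutions, their single copies and their charges are derived in section \ref{sec:QTG}, with examples in section \ref{sec:ex}. Section \ref{sec:nogo} contains the obstruction for polynomial theories and a comparison with earlier work, and section \ref{sec:sum} concludes.

\section{Kerr-Schild double copy with rotation}\label{sec:KS}
Let $d=D-2$, let $n\in S^d\subset\mathbb R^{d+1}$, and let $a$ be an antisymmetric $(d+1)\times(d+1)$ matrix. In block form, $a$ generates rotations of orthogonal planes with parameters $a_i$. We write $(n_i,\varphi_i)$ for the polar coordinates of $n$ in the $i$-th plane and $\av{\cdot}$ for the average over $S^d$. Antisymmetric matrices are paired by $a\cdot c=\frac12\tr(a^Tc)$, and a prime on a function of $r$ is a radial derivative at fixed $n$.

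Setting $t=v-r$ and $x=(r+a)n$ in Minkowski spacetime, with $r>0$, one finds
\begin{equation}\label{flat}
\eta=-\dd v^2+2k\,\dd r+\dd n\cdot(r^2-a^2)\dd n,\qquad k=\dd t+n\cdot\dd x=\dd v-\zeta\cdot\dd n,
\end{equation}
where $\zeta=an$. We define
\begin{equation}\label{defs}
\omega=a(r^2-a^2)^{-1},\qquad F=1-\zeta\cdot\omega n=1-\sum_i\frac{a_i^2n_i^2}{r^2+a_i^2},\qquad \rho^d=e^s=\frac{\det(r+a)}{r}.
\end{equation}
The block parameters of $\omega$ are $\omega_i=a_i/(r^2+a_i^2)$, and
\begin{equation}\label{sder}
w\equiv r\,\partial_rs=d-2a\cdot\omega,\qquad \partial_as=2\omega .
\end{equation}
Let $b$ be the projection of $a$ to $n^\perp$, and let $L=(r+b)^{-1}$, with symmetric and antisymmetric parts $L_S$ and $L_A$. The volume element is $U\,\dd v\,\dd r\,\dd\Omega_d$ with $U=\det(r+b)=\rho^dF$. We will use
\begin{equation}\label{ids}
\begin{gathered}
L'=-L^2,\qquad L_S=rLL^T,\qquad \theta\equiv\tr L=U'/U>0,\\
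\tau\equiv\omega n/F=LL^T\zeta,\qquad 1/F=1+|L^{-1}\tau|^2,\qquad (1/F)'=-2r|\tau|^2 .
\end{gathered}
\end{equation}
The second line follows from \eqref{defs} and $(r^2-b^2)\omega n=F\zeta$.

The metrics of interest are the G\"urses-G\"ursey metrics \cite{GG} and their higher-dimensional analogues,
\begin{equation}\label{family}
g=\eta+\fks\,kk,\qquad \fks=\frac{r\,m(r)}{U}=\frac{1-f(r)}{F},
\end{equation}
with arbitrary $a$ and $m(r)$. We call them the \emph{rotating family}. Constant $m$ gives the Myers-Perry solution. A pair of null vectors with $g(k,l)=1$ is
\begin{equation}\label{frame}
k=\partial_r,\qquad l=\frac1F\Big(\xi+\frac f2\,\partial_r\Big),\qquad \xi=\partial_v+\sum_i\omega_i\partial_{\varphi_i}.
\end{equation}
They span a plane $P$, whose complement $P^\perp$ is the common kernel of the one-forms $k$ and $\dd r$. We identify $e\in P^\perp$ isometrically with $(r+b)\,\dd n(e)\in n^\perp$, so that
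\begin{equation}\label{perp}
\dd n(e)=Le,\qquad \dd v(e)=\zeta\cdot Le .
\end{equation}
In Cartesian coordinates, $\nabla_\mu k_\nu=\partial_\mu k_\nu+\frac12\fks'k_\mu k_\nu$. Hence $k$ is geodesic, its optical matrix $g(e_I,\nabla_{e_J}k)$ in an orthonormal basis of $P^\perp$ is $L$, and $(\nabla_lk)^\perp=\tau$.

The curvature of a Kerr-Schild metric with geodesic $k$ was computed in \cite{OPP}. The components of positive boost weight vanish, $R_{IJKL}$ is $\fks$ times a quadratic expression in $L$, and
\begin{equation}\label{curv}
\begin{gathered}
R_{klkl}=-\tfrac12\fks'',\qquad \Theta_{IJ}\equiv R_{kIlJ}=\big[(\tfrac12\fks'-\fks L_A)L\big]_{IJ},\\
R_{kl}=\tfrac12\fks''+\tr\Theta,\qquad R_{IJ}=\big[(\fks'+\theta\fks)L_S-\fks LL^T\big]_{IJ}.
\end{gathered}
\end{equation}
The metrics \eqref{family} are also of Kerr-Schild form with respect to $l$, as we show below \eqref{fam2}. The components of negative boost weight therefore vanish too, and the curvature is invariant under boosts of $P$. From \eqref{ids} and \eqref{curv}, the scalar curvature is $(rm)''/U$, and the Einstein tensor with mixed indices is
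\begin{equation}\label{einstein}
\sG[m]=-\frac{r\theta m'}{2U}\,\mathbf 1+\frac1{2U}\Big[2rm'L_S-\big(rm''+(2-r\theta)m'\big)\mathbf 1_\perp\Big].
\end{equation}
The square bracket acts on $P^\perp$ and annihilates $P$.

The tensor $\sG[m]$ is linear in $m$ and has $k$ as an eigenvector. Consequently, it is symmetric and conserved with respect to \emph{every} metric of the family with the same $a$, including $\eta$. Indeed, all these metrics have unit determinant in Cartesian coordinates, and the remaining connection term is proportional to $\sG^{\mu\sigma}\partial_\nu(\fks k_\mu k_\sigma)=0$.

Finally, for any stationary Kerr-Schild metric with $k$ geodesic and $k_0=1$, one has \cite{MOW}
\begin{equation}\label{KSDC}
R^\mu{}_0[\eta+\phi\,kk]=-\tfrac12\partial_\nu\mathcal F^{\nu\mu},\qquad \mathcal F=\dd A,\qquad A=\phi\,k .
\end{equation}
A theory therefore has a double copy on the rotating family if its field equation tensor there is $\sG[\Psi]$, for some function $\Psi(r,f,a)$ evaluated on $f(r)$. The single copy is then $A=\phi k$ with $\phi=r\Psi/U$.

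\section{Mini-superspace approach to rotating black holes}\label{sec:mini}
Consider an oriented two-dimensional spacetime with metric $\gamma$ and volume form $\epsilon$. Let it carry a scalar $r$, an $O(d+1)$ connection $\cA$ with field strength $\sE\,\epsilon$, and an adjoint scalar $a$. With $Dn=\dd n-\cA n$, $f=(\nabla r)^2$ and ${\star}\dd r=\iota_{\nabla r}\epsilon$, we form the $D$-dimensional metric
\begin{equation}\label{ansatz}
\cG=F\gamma+2\,{\star}\dd r\;\zeta\cdot Dn+Dn\cdot(r^2-a^2)Dn+\frac{1-f}{F}\,(\zeta\cdot Dn)^2 .
\end{equation}
The mini-superspace consists of the stationary, block-diagonal configurations
\begin{equation}\label{mini}
\gamma=-N^2f\,\dd v^2+2N\dd v\,\dd r,\qquad \epsilon=N\dd r\wedge\dd v,\qquad \cA=\cA_v(r)\,\dd v,\qquad a=a(r).
\end{equation}
For $N=1$, constant $a$ and $\cA_v=\omega$, we have ${\star}\dd r=f\dd v-\dd r$ and $k=F\dd v-\zeta\cdot Dn$. Substituting these into \eqref{flat} and \eqref{family} gives exactly \eqref{ansatz}. In covariant terms, the rotating family is given by non-constant $r$ and
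\begin{equation}\label{fam2}
\nabla_\alpha\nabla_\beta r\propto\gamma_{\alpha\beta},\qquad Da=0,\qquad \sE=\partial_r\omega .
\end{equation}
In this form, all fields are smooth on the Kruskal extension, and for equal or vanishing spins. Moreover, \eqref{ansatz} and \eqref{fam2} are invariant under $(\epsilon,a)\to(-\epsilon,-a)$, which exchanges the directions of $k$ and $l$. This is the symmetry used in section \ref{sec:KS}.

We consider functions $\Psi$ of the form
\begin{equation}\label{Psi}
r\Psi=\partial_sW(s,f)+f^2\,\Xi(r,f,a),
\end{equation}
where $W$ and $\Xi$ are smooth and $\Xi$ is $O(d+1)$-invariant. General relativity corresponds to $\Xi=0$ and $W=e^s(1-f)$, for which $\Psi$ equals $\Psi_{\rm E}\equiv m$. We take the two-dimensional Lagrangian
\begin{equation}\label{L2}
\begin{aligned}
L_2={}&W_{rr}+2W_{rf}\Box r+4W_{ff}\det(\nabla^\alpha\nabla_\beta r)-W_fR^{(2)}-\cJ\cdot(\sE-\partial_r\omega)\\
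&+\Xi\,\big(2\nabla^\alpha r\nabla^\beta r-f\gamma^{\alpha\beta}\big)\big(\partial_rs\,\nabla_\alpha\nabla_\beta r+2\omega\cdot D_\alpha D_\beta a\big),
\end{aligned}
\end{equation}
where subscripts on $W$ are partial derivatives of $W(s(r,a),f)$, and
\begin{equation}\label{J}
\cJ=2a\Psi+\beta\,(\Psi_r+\Psi_f\Box r),\qquad \beta\cdot c=-r\av{\frac{an\cdot cn}{F}}\quad\text{for all antisymmetric }c.
\end{equation}
In block form, $\beta_i=-ra_i\av{n_i^2/F}$. At $a=0$, \eqref{L2} is a Horndeski Lagrangian of the kind found by spherical reduction in \cite{BCHM}. We now show that, on the rotating family,
\begin{equation}\label{match}
\delta\int\dd^2x\sqrt{-\gamma}\,L_2=-\int\dd^2x\sqrt{-\gamma}\,\av{U\,\sG[\Psi]^{\mu\nu}\,\delta\cG_{\mu\nu}}
\end{equation}
for all compactly supported variations of $(\gamma,r,\cA,a)$.

The coefficients of the variations on both sides are invariant under $\partial_v$ and under the rotations $\partial_{\varphi_i}$. It is thus enough to take stationary, block-diagonal variations \cite{Palais}. Both sides vanish for radial diffeomorphisms, so we may set $\delta r=0$. The shifts $\dd v\to\dd v+c(r)\dd r$ and $\cA\to\cA+\cA_r(r)\dd r$ leave the left side unchanged. On the right they give $\sG^r{}_v$ and $\sG^r{}_{\varphi_i}$, which vanish by \eqref{einstein}. Only variations within \eqref{mini} remain. Points outside the chart $(v,r)$ follow by symmetry and continuity.

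For the left side, the eigenvalues of $\nabla^\alpha\nabla_\beta r$ are $f'/2$ and $f'/2+fN'/N$. We also have $NR^{(2)}=-(2fN'+Nf')'$ and $\sE=\cA_v'/N$. The operator in the second line of \eqref{L2} acts on a function $z(r)$ as $f^2(z''-z'N'/N)$. Moving the derivatives off $N$ and $\cA_v$ and using \eqref{sder}, we obtain the reduced action
\begin{equation}\label{red}
I=\frac{\Omega_d\Delta t}{16\pi G}\int\dd r\,\Big\{N\big[(w\Psi)'-2(r\omega\Psi)'\cdot a'+(u\cdot a')'+\cJ\cdot\partial_r\omega\big]+\cA_v\cdot\cJ'\Big\},
\end{equation}
up to terms quadratic in $a'$, where $u=2f\partial_aW_f+4f^2\Xi\,\omega$. This is the step that requires $W$ to depend on $r$ and $a$ only through $s$. On the family, the variation of $\cJ$ drops out because $\cA_v'=N\partial_r\omega$. Since $\omega$ is homogeneous of degree $-1$ in $(r,a)$, the coefficients of the variations of the integral are
\begin{equation}\label{table}
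\begin{aligned}
\delta f&:\quad 0, &\qquad \delta N&:\quad (w+\beta\cdot\partial_r\omega)\Psi',\\
\delta\cA_{v,i}&:\quad (2a_i\Psi+\beta_i\Psi')', &\qquad \delta a_i&:\quad \big[(2r\omega_i+\beta_i\partial_{a_i}\omega_i)\Psi'\big]' .
\end{aligned}
\end{equation}
In the last entry, $\delta a$ is accompanied by $\delta\cA_v=\delta\omega$.

For the right side, we need one identity on the sphere. Since $F=r^2\,n\cdot(r^2-a^2)^{-1}n$, its gradient on $S^d$ is $2r^2(r^2-a^2)^{-1}n-2Fn$, and one finds
\begin{equation}
\operatorname{div}\frac{n_i^2\operatorname{grad}F}{2F}=\frac{n_i^2}{F}\Big(r\theta-1+\frac{2r^2}{r^2+a_i^2}\Big)-(d+1)n_i^2 .
\end{equation}
Averaging, with $\av{n_i^2}=2/(d+1)$, gives
\begin{equation}\label{sphere}
\av{\frac{n_i^2}{F}\Big(r\theta-1+\frac{2r^2}{r^2+a_i^2}\Big)}=2 .
\end{equation}
We take the four variations in turn.

(i) For $\delta f$, the metric variation is proportional to $kk$, and the result is zero.

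(ii) For $\delta N$, we have $\delta\cG=2\,\delta N\,\dd v\;g(\xi,\cdot)$. The coefficient is $-2\av{U\sG^v{}_\nu\xi^\nu}=\av{r\theta}\Psi'$. Since $r\theta=w+rF'/F$, this equals $(w+\beta\cdot\partial_r\omega)\Psi'$.

(iii) For $\delta\cA_{v,i}$, we have $\delta\cG=-2\,\delta\cA_{v,i}\,\dd v\;g(\partial_{\varphi_i},\cdot)$, and the coefficient is $2\av{U\sG^v{}_{\varphi_i}}$. The projection of $\partial_{\varphi_i}$ to $P^\perp$ is $e=\partial_{\varphi_i}+(a_in_i^2/F)\,\xi$. By \eqref{ids} and \eqref{perp},
\begin{equation}
\dd v(e)=\frac{a_in_i^2}{F},\qquad 2r\,\dd v(L_Se)=2r^2\,\tau\cdot\dd n(e)=\frac{a_in_i^2}{F}\Big(\frac{2r^2}{r^2+a_i^2}+\frac{rF'}{F}\Big).
\end{equation}
Inserting these into \eqref{einstein} and using \eqref{sphere}, we obtain
\begin{equation}
2\av{U\sG^v{}_{\varphi_i}}=2a_i\Psi'+a_i\av{\frac{n_i^2}{F}\Big[\Big(\frac{rF'}{F}-1\Big)\Psi'-r\Psi''\Big]}=(2a_i\Psi+\beta_i\Psi')' .
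\end{equation}

(iv) For $\delta a_i$ with $\delta\cA_v=\delta\omega$, we have $\delta\cG=\delta a_i\,\partial_{a_i}g$, because \eqref{ansatz} contains no derivatives of $a$ or $\cA$. The variation of $\fks kk$ does not contribute, since $k$ is an eigenvector of $\sG$ and $k^\mu\partial_{a_i}k_\mu=0$. The variation of $\eta$ is its Lie derivative along $X=(\partial_{a_i}a\,n)\cdot\partial_x$, for which $X^r=r\omega_in_i^2/F$. Conservation of $\sG$ in the flat background and \eqref{sphere} then give
\begin{equation}
-2\av{U\sG^r{}_\nu X^\nu}'=\big(\av{r\theta X^r}\Psi'\big)'=\big[(2r\omega_i+\beta_i\partial_{a_i}\omega_i)\Psi'\big]' .
\end{equation}
All four results agree with \eqref{table}, which proves \eqref{match}.

\section{From the mini-superspace to a covariant action}\label{sec:lift}
The ansatz \eqref{ansatz} is not the most general metric with a given symmetry, so \eqref{match} controls only part of the $D$-dimensional field equations. We now supply the remaining part by local terms.

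Introduce auxiliary fields $\chi=(\tilde g,V,r,\zeta)$ in $D$ dimensions. Here $\tilde g$ is a Lorentzian metric, $V$ is a spacelike distribution of rank $d$ with oriented orthogonal complement $H$, $r$ is a positive scalar, and $\zeta$ is a vector in $V$. We call $\chi$ \emph{reduced} if $\tilde g=\gamma+Dn\cdot Dn$, $V$ is tangent to the spheres, $r$ is constant on them and $\zeta=an$, with $(\gamma,r,\cA,a)$ as in section \ref{sec:mini}.

We call a tensor on reduced configurations \emph{local} if it is a smooth, diffeomorphism- and gauge-covariant function of $n$ and of finitely many derivatives of the two-dimensional fields at one point. Every local tensor extends to a smooth covariant function of finitely many derivatives of $\chi$. To see this, write it in terms of $n$ and the symmetrized covariant derivatives of $r$, $a$, $\sE$ and $R^{(2)}$. Use the gauge freedom to fix $n$, so that $n^\perp=V$. An adjoint quantity $c$ is then equivalent to the vector $cn\in V$ together with its antisymmetrized derivative along $V$, which is the projection of $c$ to $n^\perp$. Now $an=\zeta$, and $\sE n$ is the $V$-component of the commutator of an orthonormal basis of $H$. The curvature $R^{(2)}$ follows from this commutator and the sectional curvature of $H$ by O'Neill's formula. Two-dimensional covariant derivatives are projected derivatives and Lie brackets along $H$. Each of these expressions makes sense for general $\chi$.

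We extend $L_2$, $U$, $\cG$ and $\sG[\Psi]^{\mu\nu}$ in this way, after replacing $f'$ by $\Box r$ and $f''$ by $-R^{(2)}$ in $\sG[\Psi]$. Consider the linear functional
\begin{equation}\label{source}
\cE(\delta\chi)=\delta\int\dd^Dx\sqrt{-\tilde g}\,L_2+\int\dd^Dx\sqrt{-\tilde g}\;U\,\sG[\Psi]^{\mu\nu}\delta\cG_{\mu\nu}.
\end{equation}
On the rotating family, it vanishes for reduced variations by \eqref{match}. It also vanishes for diffeomorphisms, because $\sG[\Psi]$ is conserved. We will show that, on the family,
\begin{equation}\label{mult}
\cE=\delta\int\dd^Dx\sqrt{-\tilde g}\,\sum_{j=1}^6\lambda_j\cdot C_j,
\end{equation}
where the $\lambda_j$ are local and the $C_j$ are covariant tensors that vanish for every reduced $\chi$.

When $V$ is held fixed, we can write $\tilde g=\gamma_{\alpha\beta}\dd x^\alpha\dd x^\beta+\sigma_{IJ}(\dd y^I+N^I_\alpha\dd x^\alpha)(\dd y^J+N^J_\beta\dd x^\beta)$, with all components depending on $x$ and $y$. We choose
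\begin{equation}
\begin{gathered}
C_1=\partial_Ir,\qquad C_2=\partial_I\gamma_{\alpha\beta},\qquad C_3=\mathcal L_\zeta\sigma,\qquad C_4=\partial_\alpha\sigma-\mathcal L_{N_\alpha}\sigma,\\
C_5=\mathrm{Ric}_V-(d-1)\sigma,\qquad C_6=\text{the $H$-component of }[V,V].
\end{gathered}
\end{equation}
The first four are projections of $\dd r$ and of Lie derivatives of $\tilde g$, so they are defined for any $V$. The tensor $\mathrm{Ric}_V$ is the Ricci contraction of the curvature of $\tilde g$ restricted to $V$. The spheres of a reduced configuration are totally geodesic. By the Gauss equation, the variation of $\mathrm{Ric}_V$ at fixed $V$ is therefore that of the Ricci tensor of $\sigma$.

After integration by parts, $\cE$ is a sum of sources multiplying $\delta r$, $\delta\gamma$, $\delta\zeta$, $\delta N_\alpha$, $\delta\sigma$ and $\delta V$. We reproduce these sources in three steps, in which $\nabla$ is the connection of the unit sphere.

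First, since $\cE$ vanishes for reduced variations, the sources of $\delta r$ and $\delta\gamma$ have zero average on each sphere, and those of $\delta\zeta$ and $\delta N_\alpha$ are orthogonal to its Killing vectors. Inverting $\nabla^2$ writes the former as divergences of vectors. Inverting the elliptic operator $X_I\mapsto\nabla^J\nabla_{(I}X_{J)}$, whose kernel consists of the Killing vectors, writes the latter as divergences of symmetric tensors. This gives $\lambda_1,\dots,\lambda_4$. After these terms are subtracted, only the sources of $\delta\sigma$ and $\delta V$ remain. The remainder still vanishes for diffeomorphisms, because the $C_j$ vanish on the background.

Second, diffeomorphisms along the spheres preserve $V$. The remaining source $T^{IJ}$ of $\delta\sigma$ is thus divergence-free. In particular, its trace is orthogonal to the first spherical harmonics $Y$, which obey $\nabla_I\nabla_JY=-\sigma_{IJ}Y$. We can therefore solve $(1-d)(\nabla^2+d)\psi=\tr T$ and write
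\begin{equation}
T=\nabla\nabla\psi-\sigma\nabla^2\psi-(d-1)\sigma\psi+T_{\rm TT},
\end{equation}
with $T_{\rm TT}$ transverse and traceless. The trace of $\delta C_5$ is the linearized scalar curvature, whose adjoint gives the terms containing $\psi$. On transverse traceless tensors, the adjoint of $\delta C_5$ is the positive operator $\frac12(2-\nabla^2)$. Hence $\lambda_5=\psi\,\sigma+2(2-\nabla^2)^{-1}T_{\rm TT}$ reproduces $T$.

Third, only a source $T^I_\alpha$ of the tilt $\delta V^\alpha_I$ is now left. A diffeomorphism along $X^\alpha\partial_\alpha$ produces a tilt proportional to $\partial_IX^\alpha$, so $\nabla_IT^I_\alpha=0$. As $H^1(S^d)=0$ for $d\geq2$, the Hodge decomposition writes $T^I_\alpha$ as the divergence of an antisymmetric tensor. Since $\delta C_6\propto\partial_{[I}\delta V^\alpha_{J]}$ involves no other field, this gives $\lambda_6$, and nothing remains.

These steps use only differentiation and Green operators of the round sphere. We define the Green operators to vanish on the cokernels, so that the $\lambda_j$ make sense for all reduced $\chi$. They commute with $O(d+1)$, preserve smooth dependence on parameters, and act only on the argument $n$. They therefore map local tensors to local tensors, which proves \eqref{mult}. In other words, the integrations over $n$ only compute coefficient functions, as in \eqref{J}, and introduce no non-locality in spacetime.

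We can now define
\begin{equation}\label{aux}
I_\Psi[g,\chi]=\frac1{16\pi G}\int\dd^Dx\sqrt{-\tilde g}\,\Big[L_2-\sum_j\lambda_j\cdot C_j-U\,\sG[\Psi]^{\mu\nu}(g_{\mu\nu}-\cG_{\mu\nu})\Big].
\end{equation}
When $\chi$ belongs to the rotating family and $g=\cG$, equations \eqref{source} and \eqref{mult} give the pointwise identities
\begin{equation}\label{stat}
\frac{\delta I_\Psi}{\delta\chi}=0,\qquad -\frac{16\pi G}{\sqrt{-g}}\frac{\delta I_\Psi}{\delta g_{\mu\nu}}=\sG[\Psi]^{\mu\nu}.
\end{equation}

\section{Elimination of the auxiliary fields}\label{sec:elim}
By the first identity in \eqref{stat} and the chain rule, the second one survives if we replace $\chi$ by any smooth, local, covariant function $\chi[g]$ that takes the correct value on the family. We construct such a function, starting with the plane $P$.

Let $x,y\in P^\perp$ be small. By boost invariance, \eqref{curv} and the identity $R_{klIJ}=\Theta_{IJ}-\Theta_{JI}$, the sectional curvature of the plane spanned by $k+x$ and $l+y$ is, to second order,
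\begin{equation}\label{hess}
\tfrac12\fks''-2\,x\cdot\mathcal Hy,\qquad \mathcal H=\tfrac12\fks''+\Theta-2\Theta^T .
\end{equation}
Thus $P$ is a critical point of the sectional curvature. We call a point of a metric in the family \emph{admissible} if
\begin{equation}\label{adm}
\det\mathcal H\neq0\qquad\text{and}\qquad(f,f')\neq(0,0).
\end{equation}
At such a point, the implicit function theorem continues $P$ to a smooth, covariant, algebraic function of the Riemann tensor. As for a square root, this choice of branch is part of the definition of the action.

The condition $\det\mathcal H\neq0$ holds at every point with $r>0$ of every Myers-Perry metric with $m\neq0$. To check this, let $p+iq=1/(r+iz)$ be an eigenvalue of $L$. The corresponding eigenvalue of $\mathcal H$ is
\begin{equation}
\tfrac12\fks''-\tfrac12p\,\fks'-q^2\fks+3iq\big(\tfrac12\fks'-p\,\fks\big),\qquad \fks=mr\det L .
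\end{equation}
If $q=0$, it equals $2r^2\partial^2\fks/\partial(r^2)^2$. This is non-zero, because $\fks/m$ is then a product of $d-1$ factors of the form $(r^2+z^2)^{-1/2}$. If $q\neq0$, the imaginary part vanishes only when $1/r-\theta=2p$. Then $r\theta<1$, so all eigenvalues of $L$ come in conjugate pairs with $2p<1/r$, which means $p^2<q^2$. The real part is $\fks\,[\,p^2-q^2+\frac12(\tr L^2-r^{-2})]$, and the bracket is negative.

Next, choose null vectors $k,l$ spanning $P$ with $g(k,l)=1$. Denote their optical matrices by $L^{(k)}$ and $L^{(l)}$, and set $\tau=(\nabla_lk)^\perp$. In the frame \eqref{frame}, we have $L^{(k)}=L$. The vector $l+fk/2F=\nabla r$ is a gradient, so its optical matrix is symmetric. The vector $Fl-fk/2=\xi$ agrees with a Killing vector on each surface of constant $r$, so its optical matrix is antisymmetric. Together, these facts give $L^{(l)}=fL^T/2F$.

In the following formulas, the first expression is a definition for a general metric, and $\doteq$ gives its value on the family. All definitions are independent of the normalization of $k$. We set
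\begin{equation}
Y_1=\nabla_kL^{(l)}+L^{(l)}L^{(k)T}\doteq\Big(\frac f{2F}\Big)'L^T,\qquad Y_2=L^{(l)}\tr L^{(k)}\doteq\frac{\theta f}{2F}\,L^T,
\end{equation}
where $\nabla_k$ uses the induced connections on $P$ and $P^\perp$. By \eqref{adm}, the traces of $Y_1$ and $Y_2$ do not vanish together. Hence
\begin{equation}
\hat L=\frac{Y_1^T\tr Y_1+Y_2^T\tr Y_2}{(\tr Y_1)^2+(\tr Y_2)^2}\doteq\frac L\theta,\qquad \Lambda=\frac{\tr\hat L^{-1}}{d}\,\hat L\doteq rL .
\end{equation}
From \eqref{ids} and \eqref{curv}, we then have
\begin{equation}
\begin{aligned}
z_0&=\frac{2\tr Y_2}{(\tr\Lambda)^2}-|\Lambda^{-1}\tau|^2\doteq\frac{1-\fks}{r^2}, &\quad z_1&=-2|\tau|^2-\frac{2\tr Y_1}{\tr\Lambda}\doteq\frac{\fks'}{r},\\
z_2&=\frac{R^I{}_I}{\tr\Lambda}-z_1\doteq(\tr\Lambda-1)\frac{\fks}{r^2}, &\quad z_3&=\tr\Theta-\frac{z_1}2\tr\Lambda\doteq|\Lambda_A|^2\,\frac{\fks}{r^2},
\end{aligned}
\end{equation}
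with $|\Lambda_A|^2=\tr\Lambda_A^T\Lambda_A$. If $\Lambda_A=0$ on the family, then $\tr\Lambda=d\geq2$. We can therefore define the scalar $r$ by
\begin{equation}\label{radius}
\frac1{r^2}=z_0+\frac{(\tr\Lambda-1)z_2+|\Lambda_A|^2z_3}{(\tr\Lambda-1)^2+|\Lambda_A|^4}.
\end{equation}
The remaining fields are algebraic in these quantities and $\dd r$. Put
\begin{equation}
L=\frac\Lambda r,\quad \bar\zeta=(LL^T)^{-1}\tau,\quad \frac1F=1+\tau\cdot\bar\zeta,\quad \xi=F\big[k(r)\,l-l(r)\,k\big],\quad Z=(1-F\tau\bar\zeta^T)L,
\end{equation}
where $\det Z=F\det L\neq0$. For $e\in P^\perp$, let $\jmath e=e-(\bar\zeta\cdot Le)\,\xi$. On the family, \eqref{perp} shows that $\jmath e$ is tangent to the spheres and that $Dn(\jmath e)=Ze$. So we take $V=\jmath P^\perp$, we take $H=P$ with the orientation $(k,l)$, and we set
\begin{equation}\label{chig}
\tilde g|_P=\frac{g|_P}{F},\qquad \tilde g(P,V)=0,\qquad \tilde g(\jmath e,\jmath e)=|Ze|^2,\qquad \zeta=\jmath Z^{-1}\bar\zeta .
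\end{equation}
This defines $\chi[g]$ on an open set of metric jets that contains all admissible points. None of the denominators vanishes on a non-degenerate horizon or on its bifurcation surface.

Our action is
\begin{equation}\label{action}
I[g]=\frac1{16\pi G}\int\dd^Dx\sqrt{-g}\,R+I_{\Psi-\Psi_{\rm E}}\big[g,\chi[g]\big],
\end{equation}
where the last Lagrangian is averaged over the two ways of labelling the null directions of $P$. Each labelling satisfies \eqref{stat}, by the symmetry noted below \eqref{fam2}. Since $\sG$ is linear, we have proved the following result. \emph{For every $D\geq4$ and every $\Psi$ of the form \eqref{Psi}, the field equation tensor of the local, covariant metric action \eqref{action} is}
\begin{equation}\label{EG}
E^\mu{}_\nu=\sG[\Psi]^\mu{}_\nu=G^\mu{}_\nu\Big[\eta+\frac{r\Psi}{U}\,kk\Big]
\end{equation}
\emph{at every admissible point of every metric in the rotating family at which $W$ and $\Xi$ are defined.}

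The spherical reduction of \eqref{action} also follows. For any spherically symmetric metric in its domain, $P$ is the plane normal to the orbits, $\tau=0$ and $\Lambda=1$. In terms of the areal radius $r$, one has $z_0=f/r^2$, $z_1=-\Box r/r$ and $z_2=(d-1)(1-f)/r^2$, so \eqref{radius} returns this radius. Thus $\chi[g]$ is reduced, with $a=0$, $\sE=0$ and $\cG=g$, and only $L_2$ survives in \eqref{aux}. By \eqref{red}, the static reduced action has the form \eqref{static}, with $\Psi$ evaluated at $a=0$.

\section{Generalization to quasi-topological gravities}\label{sec:QTG}
Given a characteristic function $h$, analytic on an interval around zero, we choose $\Xi=0$ and
\begin{equation}\label{choice}
r\Psi=\partial_sW=\rho^Dh\!\left(\frac{1-f}{\rho^2}\right).
\end{equation}
At $a=0$, this gives exactly \eqref{static}, and for $h(x)=x$, \eqref{action} is the Einstein-Hilbert action. With $1-f=F\fks$, the identity \eqref{EG} becomes \eqref{main}.

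Couple the theory minimally to matter, so that $E_{\mu\nu}=8\pi G\,T_{\mu\nu}$. By \eqref{KSDC}, the $\mu0$-components of the trace-reversed equations are Maxwell's equations in flat spacetime,
\begin{equation}\label{maxwell}
\partial_\nu\mathcal F^{\nu\mu}=-16\pi G\Big(T^\mu{}_0-\frac{\delta^\mu_0\,T}{D-2}\Big),\qquad A=\phi\,k,\qquad \phi=\sum_{j\geq1}c_j\Big(\frac F{\rho^2}\Big)^{j-1}\fks^{\,j},
\end{equation}
with $c_1=1$. In vacuum, \eqref{einstein} shows that the full set of field equations is equivalent to $\Psi'=0$. The vacuum solutions in the family are therefore given by
\begin{equation}\label{sol}
h\!\left(\frac{1-f}{\rho^2}\right)=\frac{\mu r}{\rho^D},
\end{equation}
where $\mu$ and the $a_i$ are free constants that do not appear in the action. Their single copy is $A=(\mu r/U)\,k$ for every $h$, which is the single copy of the Myers-Perry metric.

We take $\mu\neq0$ and the branch of \eqref{sol} with $f\to1$ at infinity, continued inwards as long as $h'\neq0$. It is analytic and has $m=\mu+O(r^{1-D})$, so it is admissible at large $r$. By analyticity, it is admissible outside a proper analytic subset, for any values of the couplings. More is true at weak coupling. Fix $r_0>0$ and values of $(\mu,a)$ for which the Myers-Perry metric has no degenerate horizon, and scale $c_j\to\alpha^{j-1}c_j$. As $\alpha\to0$, the quantities $f$, $f'$ and $r^{D-1}\mathcal H$ approach their Myers-Perry values uniformly on $r\geq r_0$. The last of these is invertible there and has an invertible limit at infinity. For small enough $\alpha$, every point with $r\geq r_0$ is thus admissible.

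As in \cite{AGO}, we obtain the charges by the Regge-Teitelboim method \cite{RT}. For variations between solutions, the boundary term that must be added to \eqref{red} satisfies
\begin{equation}
\delta B=-\frac{\Omega_d\Delta t}{16\pi G}\Big[N\,\delta(w\mu)-2N\mu\,(r\omega)'\cdot\delta a+\cA_v\cdot\delta(2a\mu)\Big].
\end{equation}
At infinity, $w\to d$ and $(r\omega)'\to0$. The charges conjugate to the asymptotic values of $N$ and $\cA_v$ are then
\begin{equation}\label{MJ}
M=\frac{(D-2)\Omega_{D-2}\,\mu}{16\pi G},\qquad J_i=\frac{\Omega_{D-2}\,\mu a_i}{8\pi G}.
\end{equation}
They agree with the ADM charges of the metric, since $m\to\mu$. Up to a gauge transformation, the leading electric and magnetic parts of the single copy are $\mu r^{3-D}(\dd t-\sum_ia_in_i^2\dd\varphi_i)$. It has the electric charge $Q=(D-3)\mu$ and the magnetic moments $Qa_i$, so that
\begin{equation}\label{QM}
Q=\frac{16\pi G(D-3)}{(D-2)\Omega_{D-2}}\,M,\qquad Qa_i=\frac{8\pi G(D-3)}{\Omega_{D-2}}\,J_i .
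\end{equation}
The first relation is that of \cite{AGO}, now for arbitrary rotation. Neither relation depends on the couplings.

A simple zero $r_+$ of $f$ is a Killing horizon with angular velocities $\omega_i(r_+)$, temperature $T=f'(r_+)/4\pi$ and area $\Omega_d\rho_+^d$. The Wald entropy \cite{Wald} of the Lagrangian \eqref{L2} is
\begin{equation}\label{entropy}
S=-\frac{\Omega_d}{4G}\,W_f\big|_{f=0},\qquad \dd S=\frac{\Omega_d}{4G}\,h'(\rho_+^{-2})\,\dd(\rho_+^d).
\end{equation}
It is the same function of the area as in the static case. To verify the first law, write \eqref{sol} as $W_s=\mu r$. On the horizon, this gives $\dd(\mu r_+)=W_{ss}\dd s$, and its radial derivative gives $-W_{sf}f'=W_{ss}\partial_rs-\mu$. Using \eqref{sder}, we find
\begin{equation}
\frac{16\pi G}{\Omega_d}\Big(\dd M-\sum_i\omega_i\dd J_i\Big)=w\,\dd\mu-2\mu\,\omega\cdot\dd a=\partial_rs\;\dd(\mu r_+)-\mu\,\dd s=-f'W_{sf}\,\dd s ,
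\end{equation}
which is $\dd M=T\dd S+\sum_i\omega_i\dd J_i$.

\section{Examples in five and four dimensions}\label{sec:ex}
The example of \cite{AGO} is $D=5$ with $h(x)=x+2\alpha x^2$, the characteristic function of Einstein-Gauss-Bonnet theory. With two independent spins, we have
\begin{equation}
\rho^3=\frac{(r^2+a_1^2)(r^2+a_2^2)}{r},\qquad U=r\Sigma,\qquad \Sigma=r^2+a_1^2n_2^2+a_2^2n_1^2 .
\end{equation}
The map and the vacuum solution of the corresponding action \eqref{action} are
\begin{equation}
\phi=\fks+\frac{2\alpha r\Sigma}{\rho^5}\,\fks^2=\frac\mu\Sigma,\qquad \fks=\frac1\Sigma\,\frac{2\mu}{1+\sqrt{1+8\alpha\mu r/\rho^5}}.
\end{equation}
The entropy is $S=\Omega_3(\rho_+^3+12\alpha\rho_+)/4G$. At $a_1=a_2=0$, this is the Boulware-Deser black hole \cite{BD}.

In $D=4$, let $a$ denote the single spin parameter, so that $\rho^2=r^2+a^2$, and take $h(x)=x/(1-\alpha x)$ with $\alpha,\mu>0$. Then \eqref{sol} gives
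\begin{equation}\label{hay}
1-f=y,\qquad y\equiv\frac{\mu r\rho^2}{\rho^4+\alpha\mu r},
\end{equation}
a rotating version of the Hayward black hole \cite{Hayward}. For $a\neq0$, it still has a ring singularity, because $m(0)=\mu$. The function $\Xi$ can be used to make the curvature bounded. Define
\begin{equation}
X(y)=y\left[1-\frac{\alpha a^2}{\alpha a^2+r^4}\,\frac{(1-y^4)^2}{(1+y^4)^3}\right],\qquad r\Psi=\rho^4h\!\left(\frac{X^{-1}(1-f)}{\rho^2}\right).
\end{equation}
The derivative of $y(1-y^4)^2/(1+y^4)^3$ is at most $1$ for $|y|\leq1$, and at most $\frac2{27}+\frac13$ otherwise. Hence $X$ is a diffeomorphism of the real line for $r>0$. Since $X=\partial_yX=1$ at $y=1$, this $r\Psi$ differs from \eqref{choice} by a term $f^2\Xi$, so \eqref{EG} applies. The difference vanishes for $a=0$ or $\alpha=0$, and it does not affect the thermodynamics.

The vacuum solution is now $1-f=X(y)$, with $y$ as in \eqref{hay}. For $a\neq0$, it has $m=O(r^4)$ as $r\to0$. Since $\|L\|\leq1/r$, all frame components of the Riemann tensor described in section \ref{sec:KS} are bounded. The polynomial invariants of the Riemann tensor are thus bounded on $r>0$ for every positive mass and every spin, in agreement with the criterion of \cite{TF}. The single copy is still that of the Kerr metric.

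\section{Polynomial theories and comparison with previous studies}\label{sec:nogo}
It is natural to ask whether a polynomial Lagrangian could have the same solutions. Consider $R+\sum_{j\geq1}\alpha^j\mathcal L_j$, where each $\mathcal L_j$ is a sum of metric contractions of the Riemann tensor and its covariant derivatives, with at least four derivatives in each term. Let all $\lfloor(D-1)/2\rfloor$ numbers $a_i^2$ be non-zero and distinct. We show that \emph{if \eqref{family} with $m=\mu+\sum_j\alpha^jm_j(r)$ solves the vacuum equations order by order, then every $m_j$ is constant.}

Suppose that $m_j$ is the first non-constant coefficient. At order $\alpha^j$, the field equations set $\sG[m_j]$ equal to a finite sum of polynomial curvature tensors of the Myers-Perry metric and their $\mu$-derivatives. On a Ricci-flat metric, the Bianchi identity turns the terms linear in the curvature into quadratic ones. The sum is therefore $O(r^{-2(D-1)})$, and its trace gives
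\begin{equation}\label{trace}
(rm_j)''=U\,\mathcal I=O(r^{-D}),
\end{equation}
where $\mathcal I$ is a combination of scalar invariants and their $\mu$-derivatives. The Jacobian of $(r,n)\mapsto x$ is $U$, so $\mathcal I$ is a polynomial in $\mu$, $r$, $n$ and $1/U$. Thus $(rm_j)''$ is a rational function of $r$, and each of its complex poles must be a zero of $U$ for every $n$.

For $n$ in the $i$-th plane, $U=r\det(r+a)/(r^2+a_i^2)$. These polynomials have no common zero other than $r=0$. In even $D$, $U$ does not vanish at $r=0$ when $n\in\ker a$. In odd $D$, the Myers-Perry metric with non-zero spins is regular at $r=0$ in the coordinate $r^2$ \cite{MP}, so $\mathcal I$ is bounded there. Hence $(rm_j)''$ has no poles, and it vanishes by \eqref{trace}. This leaves $m_j=\text{const}+c/r$. By \eqref{einstein}, the eigenvalue of $\sG[m_j]$ on $k$ then falls off as $c\,r^{-D}$. Since $D<2(D-1)$, we must have $c=0$, which is a contradiction.

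The solutions \eqref{sol} have non-constant $m$ whenever $h(x)\neq x$, so they cannot come from such a series. This extends, for flat backgrounds and generic spins, the obstructions found for the Gauss-Bonnet \cite{Anabalon} and cubic quasi-topological \cite{Fierro} theories; see \cite{EK} for Lovelock gravity. The argument does not apply to isolated finite couplings, such as the one at which the solution of \cite{Anabalon} exists.

Our construction uses two ideas from earlier work. The first is to lift a reduced action by expressing its fields through non-polynomial curvature invariants. This was developed for spherical symmetry in \cite{CCZ,BCHM4,Borissova}, and for the Taub-NUT and near-horizon Kerr symmetries in \cite{CKM}. In those cases, symmetric criticality guarantees that the reduced equations imply the full ones. For \eqref{ansatz} there is no such guarantee, and the multipliers of section \ref{sec:lift} take its place.

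The second idea is that a deformation of a rotating black hole should depend on the horizon area if the first law is to hold. This was found for renormalization group improved metrics \cite{FL,Chen1,Chen2}, and regular Kerr-like metrics obeying the first law were proposed in \cite{Chen2}. In $D=4$, the form \eqref{sol} agrees with their thermodynamic condition. Here the metrics solve field equations, and the dependence on the area enters through the Lagrangian \eqref{L2}. Exact rotating solutions beyond general relativity are also known in theories with additional fields, for example in \cite{Fernandes}.

\section{Summary and outlook}\label{sec:sum}
We have extended the double copy of quasi-topological gravities from spherical symmetry to arbitrary rotation in every $D\geq4$. Each reduced action \eqref{static} comes from a metric action \eqref{action} whose field equations on the rotating family are the Einstein equations of a second Kerr-Schild metric. The black holes are given by \eqref{sol}, they obey the first law, and their charges are mapped to those of the single copy by \eqref{QM}. We also showed that perturbative polynomial corrections cannot produce these solutions.

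The result has definite limits. The action \eqref{action} is not uniquely fixed by its spherical reduction, as the freedom in $\Xi$ shows. It is not defined on flat spacetime or at points where \eqref{adm} fails, which include degenerate horizons. It contains higher derivatives, and we have controlled only its first variation on the rotating family, so we make no claim about ghosts or stability. It would be interesting to see whether terms quadratic in the $C_j$, which leave \eqref{EG} unchanged, can lower the order of the perturbation equations. Another open problem is the extension to constant-curvature backgrounds.

\begin{thebibliography}{99}
\small
\bibitem{BCJ} Z.~Bern, J.~J.~M.~Carrasco and H.~Johansson, \emph{New relations for gauge-theory amplitudes}, arXiv:0805.3993.
\bibitem{MOW} R.~Monteiro, D.~O'Connell and C.~D.~White, \emph{Black holes and the double copy}, arXiv:1410.0239.
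\bibitem{MP} R.~C.~Myers and M.~J.~Perry, \emph{Black holes in higher dimensional space-times}, Annals Phys.\ {\bf 172} (1986) 304.
\bibitem{AGO} G.~Alka\c{c}, M.~K.~G\"um\"u\c{s} and M.~A.~Olpak, \emph{Classical double copy in the black hole mini-superspace}, arXiv preprint (2024).
\bibitem{OR} J.~Oliva and S.~Ray, \emph{A new cubic theory of gravity in five dimensions: black hole, Birkhoff's theorem and C-function}, Class.\ Quant.\ Grav.\ {\bf 27} (2010) 225002.
\bibitem{MR} R.~C.~Myers and B.~Robinson, \emph{Black holes in quasi-topological gravity}, arXiv:1003.5357.
\bibitem{BCH} P.~Bueno, P.~A.~Cano and R.~A.~Hennigar, \emph{Regular black holes from pure gravity}, Phys.\ Lett.\ B {\bf 861} (2025) 139260.
\bibitem{Gumus} M.~K.~G\"um\"u\c{s}, \emph{Minisuperspace double copy in Lifshitz spacetimes}, arXiv:2604.22066.
\bibitem{Frolov1} V.~P.~Frolov, \emph{Quasitopological gravity and double-copy formalism}, arXiv:2512.14674.
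\bibitem{Frolov2} V.~P.~Frolov, \emph{Quasitopological gravity with matter: modified double-copy approach}, arXiv:2608.12596.
\bibitem{Anabalon} A.~Anabal\'on et al., \emph{Kerr-Schild ansatz in Einstein-Gauss-Bonnet gravity: an exact vacuum solution in five dimensions}, arXiv:0812.3194.
\bibitem{Fierro} O.~Fierro, N.~Mora and J.~Oliva, \emph{Slowly rotating black holes in quasi-topological gravity}, arXiv:2012.06618.
\bibitem{CCZ} A.~Coll\'eaux, S.~Chinaglia and S.~Zerbini, \emph{Nonpolynomial Lagrangian approach to regular black holes}, arXiv:1712.03730.
\bibitem{BCHM4} P.~Bueno, P.~A.~Cano, R.~A.~Hennigar and \'A.~J.~Murcia, \emph{Regular black hole formation in four-dimensional non-polynomial gravities}, arXiv:2509.19016.
\bibitem{Borissova} J.~Borissova, \emph{All 2D generalised dilaton theories from $d\geq4$ gravities}, arXiv:2603.06786.
\bibitem{GG} M.~G\"urses and F.~G\"ursey, \emph{Lorentz covariant treatment of the Kerr-Schild geometry}, J.\ Math.\ Phys.\ {\bf 16} (1975) 2385.
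\bibitem{OPP} M.~Ortaggio, V.~Pravda and A.~Pravdov\'a, \emph{Higher dimensional Kerr-Schild spacetimes}, arXiv:0808.2165.
\bibitem{BCHM} P.~Bueno, P.~A.~Cano, R.~A.~Hennigar and \'A.~J.~Murcia, \emph{Dynamical formation of regular black holes}, arXiv:2412.02742.
\bibitem{Palais} R.~S.~Palais, \emph{The principle of symmetric criticality}, Commun.\ Math.\ Phys.\ {\bf 69} (1979) 19.
\bibitem{RT} T.~Regge and C.~Teitelboim, \emph{Role of surface integrals in the Hamiltonian formulation of general relativity}, Annals Phys.\ {\bf 88} (1974) 286.
\bibitem{Wald} R.~M.~Wald, \emph{Black hole entropy is the Noether charge}, arXiv:gr-qc/9307038.
\bibitem{BD} D.~G.~Boulware and S.~Deser, \emph{String-generated gravity models}, Phys.\ Rev.\ Lett.\ {\bf 55} (1985) 2656.
\bibitem{Hayward} S.~A.~Hayward, \emph{Formation and evaporation of nonsingular black holes}, arXiv:gr-qc/0506126.
\bibitem{TF} R.~Torres and F.~Fayos, \emph{On regular rotating black holes}, Gen.\ Rel.\ Grav.\ {\bf 49} (2017) 2.
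\bibitem{EK} B.~Ett and D.~Kastor, \emph{Kerr-Schild ansatz in Lovelock gravity}, arXiv:1103.3182.
\bibitem{CKM} A.~Coll\'eaux, I.~Kol\'a\v{r} and T.~M\'alek, \emph{Quasi-topological gravity for 4-dimensional Taub-NUT, near-horizon extreme Kerr, and swirling symmetries}, arXiv:2606.17784.
\bibitem{FL} K.~Falls and D.~F.~Litim, \emph{Black hole thermodynamics under the microscope}, arXiv:1212.1821.
\bibitem{Chen1} C.-M.~Chen et al., \emph{Running Newton coupling, scale identification and black hole thermodynamics}, arXiv:2204.09892.
\bibitem{Chen2} C.-M.~Chen et al., \emph{Quantum improved regular Kerr black holes}, arXiv:2308.16356.
\bibitem{Fernandes} P.~G.~S.~Fernandes, \emph{Exact analytic rotating black-hole solutions with primary hair}, arXiv:2601.21163.
\end{thebibliography}

\end{document}
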